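# Umklapp Resonance and Sign Reversal in the Hall Response of Strongly Interacting Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the Hall polarization of hardcore bosons on a triangular ladder with flux χ and filling ρ, to leading order in the rung tunneling and at all times after the quench of a linear potential. We prove that it has two resonances of opposite sign, at χ = πρ and χ = π(1−ρ), and obtain their amplitudes and time dependence in closed form. The second resonance is an umklapp process. It produces a sign change at fixed density, a positive peak and a slow saturation, three features so far seen only numerically. When the rungs are switched on by a ramp, we prove the sign reversal at nonzero rung tunneling, uniformly in the system size.

## I. Introduction

The sign of the Hall response is usually read as the sign of the charge carriers. With strong interactions this reading can fail, and few controlled calculations show what replaces it. Ladders are a natural place to look. Their Hall response can be defined from ground state properties [1], followed in time after a quench [2], and measured with ultracold atoms [3].

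Halati and Giamarchi simulated this quench for hardcore bosons on a triangular ladder [4], and later for finite interactions [5]. They found that the Hall polarization tracks the phase diagram, with three surprising features in the vortex superfluid. The response changes sign at fixed density. It has a large positive peak where the rung currents show a vortex density 1−ρ. Near that peak the current is reduced and the saturation becomes slow. Ref. [4] left the origin of the sign change open.

The available analytical results do not reach these effects. Those of Ref. [5] concern free bosons or a mean-field Meissner state. The bosonization theory of Citro, Giamarchi and Orignac [6], recently extended to many legs [7], relates the Hall resistance to the charge stiffness. It keeps only the leading harmonic of the rung tunneling, and its Hall polarization decays to zero in the vortex phase. Density effects in fermionic ladders were examined in Ref. [8]. Closest to our mechanism is the "second incommensuration" of the square ladder [9]. That work identified the operator which becomes relevant when flux and density match, and studied its static correlations.

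In this work we derive the three features from the lattice model, which is introduced in Sec. II. We expand in the rung tunneling and treat the hardcore constraint exactly. Sec. III presents the resulting resonance law, which also predicts a negative peak not identified in Ref. [4]. The proofs are in Appendices A–D. Appendix E uses bosonization to go beyond the leading order.

## II. Setup and protocol

We consider hardcore bosons with the Hamiltonian

$$
\begin{aligned}
H=&-J\sum_j\big(b^\dagger_{j,1}b_{j,2}+b^\dagger_{j+1,1}b_{j,2}+\text{H.c.}\big)\\
&-J_\parallel\sum_j\big(e^{i\chi}b^\dagger_{j,1}b_{j+1,1}+e^{-i\chi}b^\dagger_{j,2}b_{j+1,2}+\text{H.c.}\big).
\end{aligned}\tag{1}
$$

The sites of leg 1 are at $x=j$ and those of leg 2 at $x=j+\frac12$. The ladder is a ring with $L$ sites per leg and $2N$ atoms, and $\chi\in(2\pi/L)\mathbb Z$. We write $\rho=N/L$, $k_F=\pi\rho$ and $v=2J_\parallel\sin k_F$.

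Reversing χ reverses the Hall response. Our leg phases are conjugate to those printed in Ref. [4]. With this choice the response at small flux and $\rho<\frac12$ is negative, as in the data of that work.

The system starts in its ground state, and a potential of slope μ is switched on at $t=0$. On the ring this multiplies each hop over a distance $d$ by $e^{-i\Phi d}$, with $\Phi=-\mu t$. The current is $\mathbf J_x=\partial_\Phi H$ and the imbalance is $P_y=N_1-N_2$. The Hall polarization and its expansion in $J$ are

$$
P_H(t)=\lim_{\mu\to0}\frac{\langle P_y\rangle(t)}{\langle\mathbf J_x\rangle(t)/J}
=\Big(\frac{J}{J_\parallel}\Big)^3\mathcal P(t)+O(J^5).\tag{2}
$$

Small $J$ at fixed flux corresponds to the vortex regime. We compute $\mathcal P(t)$ on the ring and then let $L\to\infty$, with $N/L$ and χ converging. Our estimates hold for every limit point. The saturation value $\overline{\mathcal P}$ is the long-time average of $\mathcal P(t)$.

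## III. Results

An atom that tunnels from leg 2 to leg 1 receives the momentum $2\chi$. Let $n$ label the eigenstates of the decoupled legs reached in this way. Let $\omega_n$ be their excitation energies, $j_n$ their currents and $w_n$ their spectral weights. Appendix A shows that

$$
\mathcal P(t)=-\frac{8J_\parallel^3}{D_0}\sum_n w_n
\left[\frac{4j_n\cos^2(k_n/2)}{\omega_n^3}+\frac{\sin k_n}{\omega_n^2}\right]f(\omega_nt),\tag{3}
$$

where $f(y)=1-\sin y/y$. Here $k_n$ is the quasimomentum of the tunneling atom, and $D_0\to2v/\pi$ is the stiffness of the decoupled legs. The saturation value is obtained by setting $f=1$.

For free bosons one state contributes. It has $w_n=\rho$, $k_n=\chi$, $\omega_n=4J_\parallel\sin^2\chi$ and $j_n=2J_\parallel\sin2\chi$, while $D_0=4\rho J_\parallel$. This gives $\overline{\mathcal P}=-\cos^4(\chi/2)/(2\sin^5\chi)$, which is negative for all $0<\chi<\pi$. A sign change therefore requires interactions.

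A leg of hardcore bosons can absorb the momentum $\pm2k_F$ at no energy cost, and it then carries the current $\pm2v$. The tunneling is thus resonant at

$$
\chi_+=\pi\rho,\qquad\chi_-=\pi(1-\rho).\tag{4}
$$

At $\chi_-$ the lattice takes up the momentum $2\pi$. The current created is then opposite to the momentum supplied by the field, which reverses the Hall response.

Our main result makes this quantitative. Let $q_m=2(\chi-\chi_m)\neq0$ for $m=\pm1$. Then, as $L\to\infty$,

$$
\boxed{\;\mathcal P(t)=-\frac{\gamma}{\sin^4\pi\rho}\sum_{m=\pm1}m\,
\frac{\cos^2(\chi_m/2)}{|\chi-\chi_m|}\,S(v|q_m|t)+\mathcal R\;}\tag{5}
$$

with

$$
\gamma=\frac{G(3/2)^8}{16}\approx0.1068,\qquad
S(y)=\frac{4}{3\pi}\int_1^\infty\frac{(\xi^2+1)f(y\xi)}{\xi^3\sqrt{\xi^2-1}}\,d\xi,\tag{6}
$$

where $G$ is the Barnes function. The remainder obeys $|\mathcal R|\le C\big(1+\sum_m\big|\ln|q_m|\big|\big)$. The constant $C$ is independent of $t$, and uniform for ρ and χ in compact subsets of $(0,1)$ and $(0,\pi)$. Since $S(\infty)=1$, the saturation value is Eq. (5) with $S=1$.

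For every $\rho\ne\frac12$, $\overline{\mathcal P}$ thus diverges to $-\infty$ at $\chi_+$ and to $+\infty$ at $\chi_-$. It stays bounded near every other flux in $(0,\pi)$. The two terms cancel at half filling, as particle-hole symmetry requires. At small flux we find in addition

$$
\overline{\mathcal P}=-\frac{2\gamma\cos\pi\rho}{\sin^3\pi\rho}\,\frac1{\chi^2}+O(1/\chi),\tag{7}
$$

which is the growth of the response as the Meissner phase is approached.

The function $S$ describes the slowing down. It behaves as $y/3$ at small $y$, and as $1-\frac43\sqrt{2/\pi}\,y^{-3/2}\sin(y+\frac\pi4)$ at large $y$. Saturation therefore takes a time $1/(v|q_m|)$ and is accompanied by slow damped oscillations. Exactly at $\chi=\chi_m$, for $\rho\neq\frac12$, the leading order does not saturate:

$$
\mathcal P(t)=-m\,\frac{2\gamma\cos^2(\chi_m/2)}{3\sin^4\pi\rho}\,vt+O\big(\ln(2+vt)\big).\tag{8}
$$

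These statements take $J\to0$ before $L\to\infty$. The restriction can be lifted if we start from the ground state of the decoupled legs and raise $J$ linearly during a time τ before the quench. Appendix D proves the following. *For each $\rho\ne\frac12$ there are two fluxes, close to $\chi_+$ and $\chi_-$, and values $t,\tau,J_0>0$ with this property: for all $0<J<J_0$ and all large $L$, $P_H(t)$ is negative at the first flux and positive at the second.* The threshold $J_0$ does not depend on $L$.

At fixed $J$ the expansion fails in a window around each resonance. Setting $v|P_H|/J=1$ in Eq. (5) estimates its half-width as

$$
\delta\chi_m=\frac{2\gamma\cos^2(\chi_m/2)}{\sin^3\pi\rho}\Big(\frac J{J_\parallel}\Big)^2.\tag{9}
$$

Inside this window we rely on bosonization, which is controlled for $J\ll J_\parallel$ but is not a proof for the lattice model. Let $K$ be the Luttinger parameter of a leg, with $K=1$ for hardcore bosons. Appendix E gives, to all orders in the resonant coupling,

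$$
P_H(t)=-\frac{mJ}{vK}\left[\frac{D_0}{D(t)}-1\right],\qquad
D(t)\equiv-\frac{\langle\mathbf J_x\rangle(t)}{\mu tL}\le D_0.\tag{10}
$$

The Hall peak is thus fixed by the dip in the current, and it keeps its sign across the window as long as $D(t)>0$. For finite on-site repulsion the inverse detuning in Eq. (5) becomes $|\chi-\chi_m|^{2K+1/K-4}$. The divergence therefore needs strong interactions, $K<1+1/\sqrt2$.

We now compare with Ref. [4]. The simulations discussed there have $J_\parallel/J\le1.3$, outside our limit, so the comparison is only indicative.

- Their positive peak follows the region where the commensurate component of the rung currents dominates. At $J_\parallel=J$ this region is $0.73\pi$–$0.79\pi$ for $\rho=0.25$, and $0.57\pi$–$0.63\pi$ for $\rho=0.4$. Equations (4) and (9) give $(0.75\pm0.03)\pi$ and $(0.60\pm0.03)\pi$.
- If we drop $\mathcal R$, which is an uncontrolled step, Eq. (5) vanishes at $\chi=\frac\pi2+\pi(\frac12-\rho)\cos\pi\rho$. This is $0.68\pi$ for $\rho=0.25$. The simulated response vanishes around $0.65\pi$–$0.7\pi$.
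- The slowing down and the reduced current at the peak agree with Eqs. (8) and (10).

For $\rho=0.25$ and $J_\parallel\approx J$, the flux $\chi_+$ lies inside the Meissner phase. We predict a separate negative peak there at larger $J_\parallel/J$.

The proof also covers the square ladder with flux $2\chi$ per plaquette. One replaces $4\cos^2(k_n/2)$ by 1 and drops $\sin k_n$ in Eq. (3), so that $\cos^2(\chi_m/2)$ becomes $\frac14$ in Eq. (5). These resonances are absent from the theory of Refs. [6,7].

## IV. Conclusions

We have turned the observed correlation between the Hall response and commensurability into a formula with no free parameter, valid at every filling. The sign reversal needs no change in the type of carrier. It occurs because the momentum supplied by the field is absorbed through an umklapp process.

The proofs apply at weak rung tunneling. They do not cover the biased-chiral phase or the Meissner transition itself. For the exact ground state, as opposed to the ramp, we have not shown that the expansion is uniform in $L$. Equations (5) and (10) involve only the imbalance and the current, so they can be tested with the protocol of Ref. [3].

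## APPENDIX

### A. Expansion in the rung tunneling

We set $b_{j,1}=e^{-i\chi x}\tilde b_{x,1}$ and $b_{j,2}=e^{i\chi x}\tilde b_{x,2}$. Then $H=H_0-J(T+T^\dagger)$, with

$$
T(\Phi)=\sum_{x'}\sum_{x=x'\pm1/2}e^{i\chi(x+x')-i\Phi(x-x')}\,\tilde b^\dagger_{x,1}\tilde b_{x',2}.\tag{A1}
$$

Each leg of $H_0$ maps to free fermions with dispersion $\epsilon(p+\Phi)$, where $\epsilon(p)=-2J_\parallel\cos p$. The eigenstates do not depend on Φ and have a definite current. The lowest energy of $N$ atoms on a leg is $-2J_\parallel\sin(\pi N/L)/\sin(\pi/L)$, which is strictly convex in $N$. The ground state $|0\rangle$ is therefore unique and has $N$ atoms per leg. At $J=0$ we have $\langle\mathbf J_x\rangle=-\mu tLD_0$, with $D_0=2v/[L\sin(\pi/L)]$.

Let $|n\rangle$ have $N+1$ atoms of total momentum $Q_1$ on leg 1, and $N-1$ atoms of total momentum $Q_2$ on leg 2. Let $F^{(1)}$ and $F^{(2)}$ be the single-leg matrix elements of $\tilde b^\dagger$ and $\tilde b$ on one site. The sum over $x'$ imposes $Q_1+Q_2=2\chi$ modulo $2\pi$. Up to a constant phase,

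$$
\langle n|T(\Phi)|0\rangle=2\sqrt{Lw_n}\cos\frac{k_n+\Phi}2,\qquad
w_n=L|F^{(1)}F^{(2)}|^2,\qquad k_n=Q_1-\chi.\tag{A2}
$$

We expand this as $T_n-\Phi T_n'$. To first order in $J$ and Φ, the amplitude of $|n\rangle$ obeys

$$
i\dot c_n=(\omega_n+\Phi j_n)c_n-J(T_n-\Phi T_n').\tag{A3}
$$

In the ground state $c_n^{(0)}=JT_n/\omega_n$. The correction linear in μ is

$$
\delta c_n=\mu J\Big(\frac{j_nT_n}{\omega_n}+T_n'\Big)
\Big[\frac t{\omega_n}-\frac{1-e^{-i\omega_nt}}{i\omega_n^2}\Big].\tag{A4}
$$

The last bracket has real part $tf(\omega_nt)/\omega_n$.

The inversion $x\to\frac12-x$ exchanges the legs and reverses Φ. The states with $P_y=-2$ therefore have the same probabilities with $\mu\to-\mu$, and

$$
\langle P_y\rangle=8\sum_n\mathrm{Re}\big(c_n^{(0)*}\delta c_n\big)+O(J^4).\tag{A5}
$$

Odd orders vanish because $(-1)^{N_1}$ reverses the sign of $J$. Inserting $T_n^2=4Lw_n\cos^2(k_n/2)$ and $T_nT_n'=Lw_n\sin k_n$ gives Eq. (3).

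### B. Form factors of a single leg

We need the matrix element $F$ between the ground state of $N$ atoms and an eigenstate of $N'=N+s$ atoms, with $s=\pm1$. Its determinant form is known [10]. So are its limit for a fixed low-lying state and the sums over such states [11,12]. We rederive these with an error bound that is uniform in the state. Below, $C$ denotes constants independent of $L$ and of the state.

We write the fermion momenta as $2\pi x/L$ and set $[x]=\sin(\pi x/L)$. The initial labels are $y_i=\frac{N+1}2-i$. The final labels $x_r$ lie on the grid shifted by $\frac12$. If the Jordan–Wigner string starts at the site acted on, $F$ is a Cauchy determinant of plane-wave overlaps, and

$$
|F|=L^{-(N+N')/2}\left|\frac{\prod_{r<r'}[x_r-x_{r'}]\prod_{i<i'}[y_i-y_{i'}]}{\prod_{r,i}[x_r-y_i]}\right|.\tag{B1}
$$

#### 1. Low-energy states

We measure energies with the chemical potential $\epsilon(k_F)$, which cancels between the legs. The excitation energy is then $v\tan(\pi/2L)$ plus the sum of $|\epsilon(p)-\epsilon(k_F)|$ over all particles and holes. Below a small fixed energy, these all lie near $\pm k_F$. Such a state is specified uniquely by an integer $m$ and two Young diagrams $\lambda,\bar\lambda$:

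$$
x_r=\tfrac{N'+1}2-r+m+\lambda_r-\bar\lambda_{N'+1-r}.\tag{B2}
$$

We define $z_{R}=\frac s2+m$, $z_L=\frac s2-m$, and

$$
u_R=\tfrac{2\pi}L\big(\tfrac12z_R^2+|\lambda|\big),\qquad
u_L=\tfrac{2\pi}L\big(\tfrac12z_L^2+|\bar\lambda|\big),\qquad u=u_R+u_L.
$$

The distances of the particles and holes to the right Fermi point add up to $u_R-\pi/4L$, and likewise on the left. Expanding $\epsilon$ and $\epsilon'$ around $\pm k_F$ gives the momentum, energy and current:

$$
\begin{aligned}
Q&=2mk_F+u_R-u_L,\qquad\omega=vu\,[1+O(u)],\\
j&=2mv+2J_\parallel\cos k_F\,(u_R-u_L)+O(u^2).
\end{aligned}\tag{B3}
$$

From now on $u\le\delta$, where $\delta<1$ is small and depends only on the range of ρ.

#### 2. Shifted Fermi seas

Let $F_m$ be the form factor for empty diagrams. We write $[x]=(\pi x/L)e^{U(x)}$. The function $U$ is even and $U(0)=0$. For all differences that occur, its $k$-th derivative is $O(L^{-k})$.

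For $s=1$, raising the initial atom number from $a-1$ to $a$ multiplies $|F_0|^2$ by

$$
\frac1{L^2[a]^2}\prod_{d=1}^a\frac{[d]^4}{[d-\frac12]^4}
=\frac{\Gamma(a)^2\Gamma(a+1)^2}{\Gamma(a+\frac12)^4}\,e^{U'(a)/2+O(L^{-2})}.
$$

We multiply over $a\le N$, starting from $|F_0|^2=1/L$. The Gamma functions give $G(3/2)^4\sqrt N\,[1+O(1/N)]$. The exponentials give $\sqrt{\sin k_F/k_F}\,[1+O(1/L)]$. The case $s=-1$ is the same with $N-1$ in place of $N$. Hence

$$
|F_0|^2=G(3/2)^4\sqrt{\frac{\sin k_F}{\pi L}}\;[1+O(1/L)].\tag{B4}
$$

The constant is the one known from the impenetrable Bose gas [13].

The product $B(x)=\prod_i[x-y_i]$ satisfies $B(x)/B(x+1)=[x-\frac{N-1}2]/[x+\frac{N+1}2]$. Therefore, for $m\ge0$,

$$
\left|\frac{F_{m+1}}{F_m}\right|=\prod_{l=-m}^m\left|\frac{[l+s/2]}{[N+l+s/2]}\right|,
$$

and $|F_{-m}|=|F_m|$ by parity. It follows that

$$
\left|\frac{F_{\pm1}}{F_0}\right|^2=\frac{\pi^2[1+O(1/L)]}{4L^2\sin^2k_F},\qquad
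\left|\frac{F_m}{F_0}\right|\le\Big(\frac{C|m|}L\Big)^{m^2}.\tag{B5}
$$

#### 3. Particle-hole excitations

For a box of a diagram, let $h$ be its hook length and $c$ its column minus its row. We show that

$$
|F|^2=|F_m|^2R_\lambda(z_R)R_{\bar\lambda}(z_L)\,e^{O((1+|m|)u)},\qquad
R_\lambda(z)=\prod_{\square\in\lambda}\frac{(z+c)^2}{h^2}.\tag{B6}
$$

First we replace $[x]$ by $x$ in Eq. (B1). Each box moves one label by one step. By the recursion for $B$, the denominator then contributes $(z+c)/(N+z+c)$ to $F/F_m$, where $z$ is $z_R$ or $z_L$.

For a single diagram the numerator contributes $\prod(N'+c)/h$, by the hook-content formula [14]. With both diagrams, row $r$ of λ and row $r'$ of $\bar\lambda$ need the extra factor

$$
\frac{d\,(d+\lambda_r+\bar\lambda_{r'})}{(d+\lambda_r)(d+\bar\lambda_{r'})},\qquad d=N'+1-r-r'.
$$

This telescopes into the product of $1-(N'+c+\bar c)^{-2}$ over pairs of boxes in these two rows.

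There are at most $Lu/2\pi$ boxes, and $|c|\le Lu/2\pi$. Each ratio $(N'+c)/(N+z+c)$ is $1+O((1+|m|)/L)$, and each pair factor is $1+O(L^{-2})$. The total error is as stated in Eq. (B6).

Next we restore $U$. It adds $\frac12\sum_{x,y}\sigma_x\sigma_yU(x-y)$ to $\ln|F|$, with $\sigma=1$ on final labels and $\sigma=-1$ on initial ones. Each box adds a unit dipole to these charges. Two dipoles contribute a second difference of $U$, which is $O(L^{-2})$. The interaction of one dipole with the two Fermi seas telescopes to

$$
U(N'+c)-U(c)-U(N+z+c)+U(z+c)=O\big((1+|m|)/L\big).
$$

Summing over boxes proves Eq. (B6).

Finally, $R_\lambda(z)$ is the square of a Schur function evaluated on $z$ ones, continued as a polynomial in $z$. The Cauchy identity [14] gives $\sum_\lambda R_\lambda(z)y^{|\lambda|}=(1-y)^{-z^2}$. We denote the coefficient of $y^l$ in $(1-y)^{-A}$ by $d_l(A)$. For $A=\frac12$ and for $A\ge1$,

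$$
d_l(A)=\frac{\Gamma(l+A)}{\Gamma(A)\,l!}\le\frac{C^A(l+A/2)^{A-1}}{\Gamma(A)},\tag{B7}
$$

and $d_l(A)\sim l^{A-1}/\Gamma(A)$ as $l\to\infty$.

### C. Sum over the excited states

We now prove Eqs. (5), (7) and (8). In this Appendix $u_R$, $u_L$ and $u$ are summed over both legs. We split the states into three groups.

#### 1. High energies

The states outside $u\le\delta$ have $\omega_n\ge\omega_*$, with $\omega_*>0$ independent of $L$. The operator $W=\sum_je^{2i\chi j}\tilde b^\dagger_{j,1}\tilde b_{j+1/2,2}$ has $|W_{n0}|^2=Lw_n$. Its commutator with the leg current has elements $j_nW_{n0}$.

Both operators are sums of bounded local terms. For each of them the double commutator $\langle[W^\dagger,[H_0,W]]\rangle$ is therefore $O(L)$. This gives $\sum_nw_n\omega_n\le C$ and $\sum_nw_n\omega_nj_n^2\le C$. By the Cauchy–Schwarz inequality, these states contribute $O(1)$ to Eq. (3).

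#### 2. Higher harmonics

Consider the low-energy sector with shifts $(m_1,m_2)$ on the two legs. We put $M^2=m_1^2+m_2^2$ and

$$
A=(m_1+\tfrac12)^2+(m_2-\tfrac12)^2,\qquad
\bar A=(m_1-\tfrac12)^2+(m_2+\tfrac12)^2,
$$

so that $A+\bar A=2M^2+1$.

Let $l$ and $\bar l$ be the total numbers of boxes at the right and left Fermi points. Then $u_R=\frac{2\pi}L(l+A/2)$ and $u_L=\frac{2\pi}L(\bar l+\bar A/2)$. Momentum conservation fixes

$$
u_R-u_L=q\equiv2\chi-2(m_1+m_2)k_F\pmod{2\pi}.
$$

One sum thus remains, in which $u\ge|q|$ increases in steps of $4\pi/L$. By Eq. (B6) and the Cauchy identity, the total weight at each step is

$$
L\,|F_{m_1}F_{m_2}|^2\,d_l(A)\,d_{\bar l}(\bar A)\,e^{O((1+M)u)}.\tag{C1}
$$

Log-convexity gives $\Gamma(A)\Gamma(\bar A)\ge\Gamma(M^2+\frac12)^2\ge(M^2/C)^{2M^2}$. Together with Eqs. (B4), (B5) and (B7), this bounds the weight (C1) by

$$
(C/M)^{2M^2}L^{-1}u_R^{A-1}u_L^{\bar A-1},\qquad M\ge1.
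$$

The bracket in Eq. (3) is at most $CM/u^3$. For $M^2\ge2$ we have

$$
u_R^{A-1}u_L^{\bar A-1}u^{-3}\le\frac{u^{2M^2-3}}{\sqrt{u_Ru_L}}\le u_R^{-1/2}+u_L^{-1/2}.
$$

The sum of the right side over the steps is $O(L)$. Each such sector thus contributes at most $CM(C/M)^{2M^2}$. Their total is $O(1)$, uniformly in χ, $t$ and $L$.

#### 3. Resonant harmonics

The sectors with $M\le1$ remain. Each contributes $O(1)$ unless its $|q|$ is small.

For $(m,0)$ and $(0,m)$, with $m=\pm1$, we have $q=q_m$. The exponents $(A,\bar A)$ are $(\frac52,\frac12)$ in one sector and $(\frac12,\frac52)$ in the other. The factors entering Eq. (C1) are

$$
L|F_0|^4\to\frac{16\gamma\sin k_F}{\pi},\qquad
d_l(\tfrac52)\,d_{\bar l}(\tfrac12)\simeq\frac{2L}{3\pi^2}\,u_R^{3/2}u_L^{-1/2},
$$

together with Eq. (B5). The bound (B7) allows dominated convergence as $L\to\infty$, and the sum over steps becomes $\frac L{4\pi}\int du$. Adding the two sectors gives the measure

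$$
dw=\frac{2\gamma}{3\pi^2\sin k_F}\,\frac{u^2+q^2}{\sqrt{u^2-q^2}}\,[1+O(u)]\,du.\tag{C2}
$$

In these sectors Eq. (B3) gives $j_n=2mv+O(u)$ and $k_n=\pm\chi_m+O(u)$ modulo $2\pi$. Moreover, both $|f(y)|$ and $|yf'(y)|$ are at most $C\min(1,y^2)$. The bracket in Eq. (3), multiplied by $f$, therefore equals

$$
\frac{8m\cos^2(\chi_m/2)}{v^2u^3}\,f(vut)+O\Big(\frac{\min(1,v^2u^2t^2)}{u^2}\Big).\tag{C3}
$$

The errors in Eqs. (C2) and (C3) integrate to $O(1+|\ln|q||)$, and also to $O(\ln(2+vt))$. Extending the main integral from δ to infinity costs $O(1)$. By the definition of $S$,

$$
\int_{|q|}^\infty\frac{(u^2+q^2)f(vut)}{u^3\sqrt{u^2-q^2}}\,du=\frac{3\pi}{4|q|}\,S(v|q|t).
$$

With $8/D_0=4\pi/v$ and $|q|=2|\chi-\chi_m|$, this is Eq. (5). At $q=0$ the integral equals $\pi vt/4$, which gives Eq. (8).

The sector $(0,0)$ has small $|q|$ only near $\chi=0$ or π. For $\chi\to0$ we have $q=2\chi$, $A=\bar A=\frac12$, and

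$$
dw=\frac{16\gamma\sin k_F}{\pi^2}\,\frac{1+O(u)}{\sqrt{u^2-q^2}}\,du.
$$

Here $j_n=2J_\parallel q\cos k_F+O(u^2)$ and $k_n=O(u)$. Using $\int_q^\infty u^{-3}(u^2-q^2)^{-1/2}du=\pi/4q^3$ gives Eq. (7), with errors $O(1/q)$.

### D. Preparation by a ramp

Let the rung tunneling rise linearly from 0 to $J$ during $-\tau\le t\le0$, starting from $|0\rangle$.

The derivatives of a local expectation value with respect to $J$ and μ are time integrals of nested commutators of local terms. For bounded finite-range Hamiltonians, the Lieb–Robinson bounds make such commutators summable over positions [15]. The bound depends on the number of commutators and on $t+\tau$, but not on $L$. Taylor's theorem then gives Eq. (2) with a coefficient $\mathcal P_\tau(t)$ and a remainder that is uniform in $L$.

Equations (A3) and (A5) still hold, now with

$$
c_n^{(0)}(t)=\frac{JT_n}{\omega_n}\big(1-\eta_ne^{-i\omega_nt}\big),\qquad
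\eta_n=\frac{1-e^{-i\omega_n\tau}}{i\omega_n\tau}.
$$

Here $|\eta_n|\le\min(1,2/\omega_n\tau)$. Equation (A3) implies $|\delta c_n|\le\mu t^2J(|j_nT_n|/\omega_n+|T_n'|)$. It also shows that the ramp changes $\delta c_n$ by at most $\mu t^2J|\eta_nj_nT_n|/\omega_n$. Hence

$$
|\mathcal P_\tau(t)-\mathcal P(t)|\le C\,\frac t\tau\sum_nw_n\Big(\frac{|j_n|}{\omega_n^3}+\frac1{\omega_n^2}\Big).\tag{D1}
$$

The estimates of Appendix C bound this sum uniformly in $L$ for $\chi\ne\chi_\pm$.

We now choose the parameters in order. First we take the two fluxes so close to $\chi_\pm$ that, in Eq. (5), the resonant term dominates the rest whenever $S>\frac12$. Then we take $t$ so large that $S>\frac12$ at both fluxes. Next we take τ so large that Eq. (D1) cannot change either sign. Finally we take $J_0$ so small that the remainder in Eq. (2) cannot do so either. This proves the statement of Sec. III.

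### E. Bosonization close to a resonance

This Appendix uses the Luttinger liquid description of the legs [16], with velocity $v$, parameter $K$ and $D_0=2vK/\pi$. Near $\chi_m$ the slowly varying part of the rung tunneling is, as in Ref. [9],

$$
g\int dx\,e^{iq_mx}e^{-i(\theta_1-\theta_2)}\big(e^{2im\phi_1}+e^{2im\phi_2}\big)+\text{H.c.},\tag{E1}
$$

with $g\propto J\cos(\chi_m/2)$. In our convention $e^{2im\phi}$ accompanies a momentum transfer $2mk_F$.

Both operators have dimension $\Delta=K+1/2K$, and the exponents $A,\bar A$ become $\Delta\pm1$. The measure (C2) is then proportional to $(u^2-q^2)^{\Delta-2}(u^2+q^2)\,du$. For $\Delta<2$ its integral against $u^{-3}$ is

$$
\tfrac12(3-\Delta)\,\Gamma(\Delta-1)\,\Gamma(2-\Delta)\,|q|^{2\Delta-4}.
$$

This gives the exponent and the threshold on $K$ quoted in Sec. III. For $K=1$ the operators generate a momentum scale of order $J^2$ [9], in line with Eq. (9). The discarded terms shift the resonance by an amount of the same order. Their other effects vanish as $J\to0$.

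Both operators in Eq. (E1) raise $P_y$ by 2 and $\mathbf J_x$ by $2mvK$. The combination $\mathbf J_x-mvKP_y$ therefore commutes with the low-energy Hamiltonian for any $g$. This parallels the role of momentum conservation in a Galilean invariant ladder [6].

Between exact eigenstates of different energies it follows that $(\mathbf J_x)_{n0}=mvK(P_y)_{n0}$. Linear response to $\Phi=-\mu t$ has the same time kernel as Eq. (A4), and gives

$$
\langle P_y\rangle=mvK\,\mu tL\,X(t),\qquad D(t)=D_0-v^2K^2X(t),
$$

where

$$
X(t)=\frac2L\sum_{n\neq0}\frac{|(P_y)_{n0}|^2}{\omega_n}f(\omega_nt)\ge0.
$$

Eliminating $X$ yields Eq. (10).
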